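\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hL}{\widehat{L}}

\begin{document}

\title[Floer cohomology and iso-entangled bases]{Floer cohomology, unimodular matrices, and iso-entangled bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every vector majorized by $(1,3,\ldots,2n-1)$ is the list of squared singular values of an $n\times n$ matrix with entries of modulus one. Consequently, in every local dimension, a bipartite state whose Schmidt probabilities differ by at most a factor of two belongs to an iso-entangled basis.
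\end{abstract}

\maketitle

\section{Introduction}

A pure state of two $n$-level quantum systems is a complex $n\times n$ matrix $A$ of Hilbert--Schmidt norm one. Local unitaries act by $A\mapsto gAg'$ with $g,g'\in U(n)$. The orbit of $A$ is determined by its {\em Schmidt probabilities} $p_1\leq\ldots\leq p_n$, the eigenvalues of $AA^*$. An orthonormal basis of $\C^n\otimes\C^n$ that lies in a single orbit is called {\em iso-entangled}.

The question whether every state belongs to such a basis was raised for qubits by Tanaka, Markham and Murao \cite{TMM}; see \cite{PG} for a recent discussion. For bipartite states, Pimpel, Renner and Tavakoli \cite{PRT} proved that the answer is positive if $n=2,4,8$, and gave numerical evidence for $n=3$. For arbitrary $n$, there are paths of iso-entangled bases that join a product basis to a maximally entangled one \cite{KM,Ghe}.

A related conjecture \cite{PRCPZ,BRRL} says that every unitary operator on $\C^n\otimes\C^n$ maps some maximally entangled state to another. Sawicki, Bor\'owka and \.Zyczkowski \cite{SBZ} recently deduced this for prime powers $n$ from Floer cohomology calculations in positive characteristic \cite{EL,Smi}. They leave the other dimensions open.

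In this paper we prove an intersection theorem that applies to both problems and holds for every $n\geq 2$. Call a vector $\lambda=(\lambda_1\leq\ldots\leq\lambda_n)$ {\em admissible} if
\begin{equation}\label{adm}
\lambda_1+\ldots+\lambda_r\geq r^2 \quad (1\leq r<n), \qquad \lambda_1+\ldots+\lambda_n=n^2 ,
\end{equation}
that is, if it is majorized by $(1,3,\ldots,2n-1)$. Call it {\em strictly admissible} if in addition its entries are distinct and the inequalities in \eqref{adm} are strict.

Equip $M=(\CP^{n-1})^n$ with its monotone symplectic form. We regard a point of $M$ as an $n\times n$ matrix $A$ whose rows have squared norm $n$, up to a phase in each row. Let $N_\lambda\subset M$ be the set on which $AA^*$ has spectrum $\lambda$. Let $C=\{|A_{ij}|=1 \;\forall i,j\}$ be the product of the Clifford tori.

\begin{theorem}\label{main}
If $\lambda$ is admissible, then every Hamiltonian diffeomorphism $\phi$ of $M$ satisfies
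$$ \phi(N_\lambda)\cap C\neq\emptyset \qquad\text{and}\qquad \phi(N_\lambda)\cap N_\lambda\neq\emptyset .$$
If $\lambda$ is strictly admissible, then $N_\lambda$ contains a Lagrangian torus with nonzero bulk-deformed Floer cohomology.
\end{theorem}

The theorem has three consequences. The first is the case $\phi={\rm Id}$. We call a matrix {\em unimodular} if all its entries have modulus one.

\begin{corollary}\label{flat}
For every admissible $\lambda$ there is a unimodular $n\times n$ matrix $A$ such that $AA^*$ has spectrum $\lambda$.
\end{corollary}

Second, unimodular matrices generate iso-entangled bases.

\begin{corollary}\label{bases}
A state in $\C^n\otimes\C^n$ belongs to an iso-entangled basis in each of the following cases.
\begin{enumerate}
\item[(a)] $p_1+\ldots+p_r\geq (r/n)^2$ for all $r$. This holds in particular if $p_n\leq 2p_1$.
\item[(b)] $n=2m$, and the $p_i$ can be divided into two groups of size $m$, each of which is a nonnegative multiple of an admissible vector.
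\end{enumerate}
\end{corollary}

To our knowledge, no neighbourhood of the maximally entangled orbit whose size is independent of $n$ in the sense of (a) was known to have this property. Third, we obtain the conjecture of \cite{PRCPZ,BRRL} for controlled gates in every dimension, along with an extension to other spectra.

\begin{corollary}\label{gates}
Let $U=\sum_i |i\rangle\langle i|\otimes U_i$ with $U_i\in U(n)$, and suppose that $n^2p$ is admissible. Then there is a state $\xi$ such that both $\xi$ and $U\xi$ have Schmidt probabilities $p$.
\end{corollary}

These results do not settle either problem in full. We make no claim about general gates, or about states not covered by Corollary~\ref{bases}. Some restriction on $\lambda$ is needed in Corollary~\ref{flat}; see Remark~\ref{limit}.

Two special cases of Theorem~\ref{main} follow from earlier work. For $\lambda=(n,\ldots,n)$ the set $N_\lambda$ is a monotone Lagrangian flag manifold, which is nondisplaceable by Oh's spectral sequence \cite{Oh}. For $n=2$ the tori are those found in $S^2\times S^2$ by Fukaya, Oh, Ohta and Ono \cite{FOOO1}. Other continua of nondisplaceable tori appear in \cite{Via,CKO}. The nondisplaceability of Clifford tori \cite{BEP,Cho} has been used to produce vectors with unimodular entries in \cite{IW,Ben}.

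Our tori are reductions of Gelfand--Cetlin tori in the space of matrices. Holomorphic disks are hard to count in $M$ itself, because some of their classes correspond to no facet of the moment polytope. We therefore count them before reduction, where every class does come from a facet, and carry the count through the Lagrangian correspondence given by the reduction. The resulting potential is of the type introduced by Givental \cite{Giv} and computed for flag manifolds by Nishinou, Nohara and Ueda \cite{NNU}.

It then remains to find a critical point whose valuations lie inside the polytope and realize the given $\lambda$. We write it down in terms of rectangular Schur functions, which play a similar role in \cite{MR}. The valuations are controlled by Rietsch's theorem on totally positive Toeplitz matrices \cite{Rie}. The use of positivity over a valued field follows \cite{JR}.

\section{Floer cohomology of Gelfand--Cetlin tori}

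In this section we recall the results that we need from Floer theory and introduce the tori. We then reduce Theorem~\ref{main} to a count of disks and an algebraic statement, which are proven in Sections~\ref{disks} and \ref{crit}.

\subsection{Disk counts and quasi-states}\label{floer}

Let $\Lambda$ be the Novikov field of series $\sum_i a_iT^{s_i}$ with $a_i\in\C$ and real exponents $s_i\to\infty$. It is algebraically closed. We write $\val$ for the leading exponent, $\Lambda_0=\{\val\geq 0\}$, and $\Lambda_0^\times=\{\val=0\}$.

Each Lagrangian torus $L$ below is a free orbit of a torus action, and carries the spin structure of an invariant framing. Suppose that $\beta$ has Maslov index $2$ and that the $J$-holomorphic disks in class $\beta$ are regular and form a compact moduli space. We denote by $m_\beta(L,J)\in\Z$ the signed number of these disks passing through a generic point of $L$. On a vector space we always take $J$ to be standard at infinity.

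We use the following standard fact; see \cite{Laz,BC}.
\begin{itemize}
\item[(I)] Suppose that $\beta$ has Maslov index $2$ and the least positive area among all disk classes, and that no sphere class has this area. Then disks in class $\beta$ are simple and cannot bubble. Hence they are regular for generic tame or compatible $J$, and $m_\beta(L):=m_\beta(L,J)$ is independent of the regular tame $J$.
\end{itemize}

The next theorem combines \cite[Theorem~2.3 and Appendix~1]{FOOO1} with \cite[Theorems~1.6 and 14.1]{FOOO2}, applied to the unit of quantum cohomology. See also \cite[Section~2]{Via}. Our sign convention for $\zeta$ is that of \cite{EP}.

\begin{theorem}[Fukaya--Oh--Ohta--Ono]\label{fooo}
Let $L$ be a Lagrangian torus in a closed symplectic manifold $M$, and let $J$ be compatible. Assume that nonconstant $J$-holomorphic spheres have Chern number at least $2$, that nonconstant $J$-holomorphic disks on $L$ have Maslov index $\mu\geq 2$, and that those of index $2$ are regular. Suppose that a homomorphism $\chi:H_2(M,L)\to\Lambda_0^\times$ satisfies
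\begin{equation}\label{balance}
\sum_{\mu(\beta)=2} m_\beta(L,J)\,T^{\omega(\beta)}\chi(\beta)\,\partial\beta=0 \qquad\text{in } H_1(L;\Lambda).
\end{equation}
Then, for a suitable bulk class in $H^2(M;\Lambda_0)$ and weak bounding cochain, the Floer cohomology of $L$ is $H^*(L;\Lambda)$. The associated partial symplectic quasi-state $\zeta:C^\infty(M)\to\R$ has the following properties.
\begin{enumerate}
\item[(a)] $\zeta(F_1+\ldots+F_k)=0$ if the $F_j$ Poisson commute and each has displaceable support.
\item[(b)] $\zeta(F)\geq\min_L F$ for all $F$.
\end{enumerate}
\end{theorem}

Here $\chi$ records the bulk class and the bounding cochain together, and \eqref{balance} is the critical point equation for the potential. The following lemma is the stem argument of Entov and Polterovich \cite{EP}.

\begin{lemma}\label{stem}
If $L\subset M=(\CP^{n-1})^n$ satisfies the hypotheses of Theorem~\ref{fooo}, then $\phi(L)$ meets both $L$ and $C$ for every Hamiltonian diffeomorphism $\phi$.
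\end{lemma}

\begin{proof}
If $L$ were displaceable, a function equal to $1$ on $L$ and supported near $L$ would contradict (a) and (b).

Let $\Psi$ be the standard toric moment map of $M$. Every fibre of $\Psi$ other than $C$ is displaced by a permutation of the coordinates in one factor. If $\phi(L)\cap C=\emptyset$, then a partition of unity on the moment polytope gives commuting functions $F_j=f_j\circ\Psi\circ\phi$ with displaceable supports and with $\sum F_j=1$ on $L$. This again contradicts (a) and (b).
\end{proof}

\subsection{The Gelfand--Cetlin system on matrices}

Let $V$ be the space of complex $n\times n$ matrices. We scale its standard symplectic form so that a coordinate disk $\{|z|\leq R\}$ has area $R^2$.

For $1\leq l\leq n$ let $x_{l,1}\leq\ldots\leq x_{l,l}$ be the eigenvalues of the upper left $l\times l$ block of $AA^*$. Define $x'_{l,r}$ in the same way from $A^*A$. Since $x_{n,r}=x'_{n,r}$, we obtain a continuous proper map $\Phi:V\to\R^{n^2}$. By interlacing, it takes values in the cone $\cC$ on which the linear forms
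\begin{equation}\label{normals}
x_{n,1},\quad x_{l,r}-x_{l+1,r},\quad x_{l+1,r+1}-x_{l,r},\quad x'_{l,r}-x'_{l+1,r},\quad x'_{l+1,r+1}-x'_{l,r}
\end{equation}
are nonnegative, where $1\leq r\leq l<n$. We write these forms as $\langle\nu,x\rangle$ with $\nu\in\cN\subset\Z^{n^2}$.

These inequalities are the covering relations of an $n\times n$ grid with a least element adjoined. Hence each one defines a facet of $\cC$, and $\cN$ generates $\Z^{n^2}$. All the forms \eqref{normals} take the value $1$ at the point $x^\circ$ with
$$ x^\circ_{l,r}=x'^{\circ}_{l,r}=n-l+2r-1 . $$

\begin{lemma}\label{gc}
Over the interior of $\cC$, the map $\Phi$ is the moment map of a free action of $\TT^{n^2}=\R^{n^2}/\Z^{n^2}$, and each fibre $\hL_x=\Phi^{-1}(x)$ is one orbit.

Let $x_*$ lie in the relative interior of the facet $\langle\nu,x\rangle=0$. Then the regular fibres over points near $x_*$ are product tori in a neighbourhood of $\{0\}\times\TT^{n^2-1}\subset\C\times T^*\TT^{n^2-1}$, embedded in $V$. On this neighbourhood $\langle\nu,\Phi\rangle=|z|^2$, where $z$ is the coordinate on $\C$.
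\end{lemma}

\begin{proof}
Where $x_{l,r}$ is a simple eigenvalue, it is a smooth function. Its flow multiplies the first $l$ rows of $A$ on the left by $\exp(2\pi i t\Pi)$, with $\Pi$ the spectral projection. The $x'_{l,r}$ act in the same way on the columns, and all these flows commute \cite{GS}.

The Hermitian matrices with a given strictly interlacing pattern form one free orbit of the Gelfand--Cetlin torus \cite{GS}. For $l<n$ the flows of $x_{l,r}$ fix $A^*A$, and those of $x'_{l,r}$ fix $AA^*$. By the singular value decomposition, the matrices with given $AA^*$ and $A^*A$, of simple positive spectrum, form one free orbit of the flows of the $x_{n,r}$. This proves the first claim.

By properness the fibre over $x_*$ is nonempty. Each gap $x_{l,r+1}-x_{l,r}$ or $x'_{l,r+1}-x'_{l,r}$ is a sum of two forms in \eqref{normals}, so it is positive at $x_*$. Thus the action is smooth near this fibre. It is effective and of half the dimension, so the local normal form near an orbit is $\C^s\times T^*\TT^{n^2-s}$. Its moment image is a corner with $s$ facets, over which the action is not free. This corner lies in $\cC$, and its facets lie in the hyperplane $\langle\nu,x\rangle=0$. Hence $s=1$, and the primitive normal is $\nu$.
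\end{proof}

The action identifies $H_2(V,\hL_x)=H_1(\hL_x)$ with $\Z^{n^2}$. The local model shows that $\nu\in\cN$ has Maslov index $2$ and area $\langle\nu,x\rangle$. Since areas depend affinely on $x$ and $\cN$ generates, we obtain
\begin{equation}\label{area}
\omega(v)=\langle v,x\rangle,\qquad \mu(v)=2\langle v,x^\circ\rangle \qquad (v\in\Z^{n^2}).
\end{equation}

Define $\tau_l\in\Z^{n^2}$ by $\langle\tau_l,x\rangle=\sum_r x_{l,r}$, the squared norm of the first $l$ rows. The $\tau_l$ generate the subtorus $\TT^n$ of row phases. Let $Z\cong(S^{2n-1})^n$ be the set of matrices whose rows have squared norm $n$, so that $M=Z/\TT^n$. For $x$ in the convex set
$$ P=\bigl\{x\in\operatorname{int}\cC \,\big|\, \langle\tau_l,x\rangle=ln \text{ for all } l\bigr\} $$
we have $\hL_x\subset Z$. The quotients $L_x=\hL_x/\TT^n$ are the fibres of a Lagrangian torus fibration of an open subset of $M$ over $P$.

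The space $Z$ is $2$-connected and the bundle $\hL_x\to L_x$ is trivial. Lifting disks to $Z$ therefore identifies $H_2(M,L_x)$ with $\Z^{n^2}$, and \eqref{area} holds in $M$ too. The boundary map is the projection
\begin{equation}\label{boundary}
\partial:\Z^{n^2}\longrightarrow \Z^{n^2}/\langle\tau_1,\ldots,\tau_n\rangle=H_1(L_x).
\end{equation}
Note that $x^\circ\in P$. The tori $\hL^\circ=\hL_{x^\circ}$ and $L^\circ=L_{x^\circ}$ satisfy $\omega=\mu/2$, and sphere areas in $M$ lie in $n\Z$. So (I) applies to all their classes of index $2$.

\subsection{Proofs of the main results}

For $y=(y_{l,r},y'_{l,r})$ with nonzero entries in $\Lambda$ and $y_{n,r}=y'_{n,r}$, put
\begin{equation}\label{W}
W(y)=\sum_{\nu\in\cN}y^\nu
= y_{n,1}+\sum_{1\leq r\leq l<n}\Bigl(\frac{y_{l,r}}{y_{l+1,r}}+\frac{y_{l+1,r+1}}{y_{l,r}}+\frac{y'_{l,r}}{y'_{l+1,r}}+\frac{y'_{l+1,r+1}}{y'_{l,r}}\Bigr).
\end{equation}

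\begin{theorem}\label{count}
For every $x\in P$ there is a compatible $J$ on $M$ that satisfies the assumptions of Theorem~\ref{fooo} on spheres and on disks with boundary in $L_x$. There is a sign $\epsilon=\pm1$ such that $m_v(L_x,J)=\epsilon$ for all $v\in\cN$, and $m_v(L_x,J)=0$ for all other classes of index $2$.
\end{theorem}

\begin{theorem}\label{points}
For every strictly admissible $\lambda$ there is a point $y$ such that $x=\val y$ lies in $P$, $x_{n,r}=\lambda_r$ for all $r$, and
\begin{equation}\label{criteq}
\sum_{\nu\in\cN}y^\nu\,\nu\;\in\;\Lambda\tau_1+\ldots+\Lambda\tau_n .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda$ be strictly admissible, and take $y$ and $x$ from Theorem~\ref{points}. Then $L_x\subset N_\lambda$. The homomorphism $\chi(v)=T^{-\langle v,x\rangle}y^v$ takes values in $\Lambda_0^\times$. By Theorem~\ref{count} and \eqref{area}, the left side of \eqref{balance} is $\epsilon\,\partial\bigl(\sum y^\nu\nu\bigr)$. This vanishes by \eqref{boundary} and \eqref{criteq}. So Theorem~\ref{fooo} and Lemma~\ref{stem} give all the claims for $\lambda$.

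The midpoint of $(n,\ldots,n)$ and $(1,3,\ldots,2n-1)$ is strictly admissible. By convexity, every admissible vector is a limit of strictly admissible ones. The two intersection statements pass to the limit, since $M$ is compact and the spectrum is continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bases}]
In case (a), Corollary~\ref{flat} gives a unimodular $A$ such that $A/n$ has Schmidt probabilities $p$. Let $D_n=\diag(e^{2\pi i j/n})_{j=1}^n$. The $n^2$ matrices $D_n^aAD_n^b/n$ are orthonormal, by orthogonality of the characters of $(\Z/n)^2$. A local unitary moves this basis to one containing the given state. If $p_n\leq 2p_1$, then the last $n-r$ probabilities sum to at most $2(n-r)/r$ times the sum of the first $r$. Hence
$$ p_1+\ldots+p_r\geq \frac{r}{2n-r}\geq\frac{r^2}{n^2}. $$

In case (b), there are unimodular $m\times m$ matrices $E,F$ and numbers $s,t\geq0$ such that $\diag(sE,tF)$ has Schmidt probabilities $p$. Write $X_{ab}=D_m^aXD_m^b$ and consider the matrices
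$$ \diag\bigl(sE_{ab},\,tF_{ab}\bigr),\qquad \diag\bigl(t(\bar F)_{ab},\,-s(\bar E)_{ab}\bigr). $$
They all have the same singular values, and each of the two families is orthonormal. The families are orthogonal to each other because $\langle E_{ab},(\bar F)_{cd}\rangle=\langle F_{ab},(\bar E)_{cd}\rangle$. So they form a basis of the block diagonal matrices. Exchanging the two block columns gives the other half of the basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gates}]
The gate applies $U_i$ to the $i$-th row, so it induces a Hamiltonian diffeomorphism $\phi$ of $M$. Take $\xi=A/n$, where $[A]\in N_\lambda\cap\phi^{-1}(N_\lambda)$ and $\lambda=n^2p$.
\end{proof}

\begin{remark}\label{limit}
No unimodular $3\times3$ matrix has $\lambda=(0,\frac92,\frac92)$. Indeed, $AA^*$ has constant diagonal, so after changing row phases its kernel would be spanned by $(1,1,1)$. Each column of $A$ would then be a multiple of one of the two orthogonal vectors $(1,e^{\pm 2\pi i/3},e^{\mp2\pi i/3})$. All eigenvalues of $AA^*$ would lie in $3\Z$. Thus unimodular matrices alone cannot provide bases for all states.
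\end{remark}

\section{Counting disks under symplectic reduction}\label{disks}

In this section we prove Theorem~\ref{count}. We first show how to move disks between fibres. We then count them on $\hL^\circ$, and finally pass to the quotient.

\subsection{Changing the fibre}

The following is a version of Fukaya's trick \cite{Fuk} in which the two fibres need not be close. Let $X$ be $V$ or $M$, and let $B$ be $\operatorname{int}\cC$ or $P$ respectively. Since $B$ is convex, the fibration over $B$ has global action-angle coordinates $(p,\theta)$.

\begin{lemma}\label{cotame}
For any $p_0,p_1\in B$ there is a compactly supported diffeomorphism $\psi(p,\theta)=(f(p),\theta)$ with $f(p_0)=p_1$, isotopic to the identity through maps of this form, such that the following holds. The set of $\omega$-compatible $J$ on $X$ for which $\psi^*J$ is $\omega$-tame is open and nonempty.
\end{lemma}

\begin{proof}
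Let $f$ be the time one flow of $\kappa(p)(p_1-p_0)$, where $\kappa$ has compact support in $B$ and equals $1$ on the segment $[p_0,p_1]$. Then $D=df(p)$ differs from the identity by a matrix of rank at most one, and $\det D>0$. So its eigenvalues are positive, and
$$ G=\int_0^\infty e^{-tD^{\top}}e^{-tD}\,dt $$
is symmetric and positive definite, with $GD+D^\top G=1$.

On the support of $\psi$, define $J$ at the point $(f(p),\theta)$ by
$$ J(\dot p,\dot\theta)=(-G^{-1}\dot\theta,\,G\dot p). $$
This is compatible with $\omega=\sum dp_i\wedge d\theta_i$. For $w=(\dot p,\dot\theta)\neq0$ we have
$$ \omega\bigl(w,(\psi^*J)w\bigr)=\dot p\cdot GD\dot p+\dot\theta\cdot(GD)^{-1}\dot\theta>0 . $$
Any compatible extension of $J$ to $X$ has the required property, since $\psi$ is the identity elsewhere. Tameness is an open condition.
\end{proof}

We apply the lemma with $p_0=x^\circ$ and $p_1=x$. Then $\psi$ identifies the $\psi^*J$-holomorphic disks on the monotone fibre with the $J$-holomorphic disks on the fibre over $x$. It preserves classes and spin structures.

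Hence every nonconstant $J$-holomorphic disk on the fibre over $x$ has index at least $2$, and every nonconstant sphere has Chern number at least $n$. The disks of index $2$ are simple, so they are regular for generic $J$ in the open set of the lemma. For such $J$ we obtain
\begin{equation}\label{same}
m_v(\hL_x,J)=m_v(\hL^\circ), \qquad\text{respectively}\qquad m_v(L_x,J)=m_v(L^\circ).
\end{equation}

\subsection{Disks in the space of matrices}

The first half of the next proof is a form of the duality between flux and disk classes studied in \cite{STV}.

\begin{proposition}\label{upstairs}
There is a sign $\epsilon'$ such that $m_\nu(\hL^\circ)=\epsilon'$ for all $\nu\in\cN$. For every other class $v$ of index $2$ we have $m_v(\hL^\circ)=0$.
\end{proposition}

\begin{proof}
Suppose that $m_v(\hL^\circ)\neq0$. By \eqref{same}, the class $v$ has positive area on every $\hL_x$. So $\langle v,\cdot\rangle\geq0$ on $\cC$, and Farkas' lemma gives $v=\sum c_\nu\nu$ with $c_\nu\geq0$.

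The matrix with columns $\nu\in\cN$ is the incidence matrix of a directed graph with one row deleted. It is therefore totally unimodular, and the $c_\nu$ can be chosen to be integers. Since $\sum c_\nu=\langle v,x^\circ\rangle=1$, we conclude that $v\in\cN$.

Now fix $\nu\in\cN$ and an integer point $x_*$ in the relative interior of its facet. For a positive integer $k$ let $x=x_*+x^\circ/k$. All disk areas on $\hL_x$ lie in $\frac1k\Z$, and $\nu$ has area $\frac1k$. By (I) and \eqref{same}, we may compute $m_\nu(\hL^\circ)$ on $\hL_x$, using any tame $J$ that is regular for $\nu$.

Choose $J$, independently of $k$, to be the product complex structure on the model of Lemma~\ref{gc}. A disk that leaves the model passes through a point whose distance from $\hL_x$ is bounded below, uniformly for large $k$. The monotonicity lemma for holomorphic curves then bounds its area below. So for large $k$ all disks in class $\nu$ stay in the model.

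The component of such a disk in $T^*\TT^{n^2-1}$ has zero area and is constant. The component in $\C$ has degree one. Thus exactly one disk passes through each point of $\hL_x$, and it is regular. The models for different facets are isomorphic, and an automorphism of the torus preserves the invariant spin structure. Hence the sign does not depend on $\nu$.
\end{proof}

\subsection{Composition with the reduction}

The level set $Z$ embeds as a Lagrangian correspondence from $M$ to $V$, and $\hL^\circ$ is the geometric composition of $L^\circ$ with $Z$. Moduli spaces before and after an embedded composition are compared in general by Wehrheim and Woodward \cite{WW}. We need signs and individual homology classes, so we give a direct comparison.

\begin{proposition}\label{reduce}
For all $v$ of index $2$ we have $m_v(L^\circ)=\pm m_v(\hL^\circ)$, with a sign that is independent of $v$.
\end{proposition}

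\begin{proof}
Let $V^s\subset V$ be the set of matrices with no zero row. It is a principal $(\C^*)^n$-bundle over $M$, with a connection given by the Hermitian metric. An almost complex structure $J$ on $M$ lifts to a structure $\widehat J$ on $V^s$, equal to $J$ on horizontal vectors and standard on vertical ones. The standard structure $J_0$ lifts to the standard structure.

Over a $J$-holomorphic disk $u$ with boundary on $L^\circ$, this bundle consists of the nonzero vectors in $n$ Hermitian holomorphic line bundles. Each of them has a nowhere vanishing holomorphic section of squared norm $n$ on the boundary. Indeed, one multiplies a holomorphic frame by $e^h$, where $h$ is holomorphic and $\operatorname{Re}h$ solves a Dirichlet problem. The section is unique up to a phase. So $u$ has a $\widehat J$-holomorphic lift with boundary on $\hL^\circ$, which is unique up to $\TT^n$ and depends continuously on $u$.

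For the standard structure on $V$, every disk of index $2$ on $\hL^\circ$ lies in $V^s$. Otherwise we could divide a row by a Blaschke factor. Since $\hL^\circ$ is $\TT^n$-invariant, this would give a holomorphic disk on $\hL^\circ$ of area $1-n<0$. These disks form a compact moduli space, so their images lie in a compact set $K\subset V^s$.

Now take a regular $J$ close to $J_0$. Choose a structure $\widetilde J$ on $V$ that is close to the standard one and equals $\widehat J$ on a fixed neighbourhood $K'$ of $K$. No bubbling is possible in index $2$. So by Gromov compactness, if $J$ is close enough to $J_0$, then $K'$ contains all $\widetilde J$-holomorphic disks of index $2$, as well as the lifts of all $J$-holomorphic disks of index $2$. The moduli space of disks with one boundary marked point on $\hL^\circ$ is therefore the pullback of $\hL^\circ\to L^\circ$ by the evaluation map for $L^\circ$.

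The linearized operator at a lift of $u$ preserves the vertical subbundle. There it is the standard Cauchy--Riemann operator on the trivial pair $(\C^n,\R^n)$, which is surjective with kernel the Lie algebra of $\TT^n$. On the quotient it induces the linearized operator at $u$. Hence the lifts are regular. An invariant framing of $\hL^\circ$ is the sum of this vertical framing and an invariant framing of $L^\circ$. So the orientations correspond, up to a sign that depends only on the dimensions.
\end{proof}

Theorem~\ref{count} follows from Propositions~\ref{upstairs} and \ref{reduce}, together with \eqref{same} and the discussion preceding it.

\section{Critical points with prescribed valuations}\label{crit}

In this section we prove Theorem~\ref{points}. Fix a strictly admissible $\lambda$ and put
$$ v_r=\lambda_1+\ldots+\lambda_r-r^2 . $$
Thus $v_0=v_n=0$ and $v_r>0$ for $0<r<n$.

We write $h_j$ and $e_j$ for the complete and elementary symmetric polynomials, and $s_{a\times b}$ for the Schur polynomial of the rectangle with $a$ rows and $b$ columns. We use the standard identities \cite[Chapter~I]{Mac}
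\begin{gather}
s_{a\times b}=\det(h_{b-i+j})_{i,j=1}^a=\det(e_{a-i+j})_{i,j=1}^b, \label{JT}\\
s_{a\times b}(\alpha_1,\ldots,\alpha_l)=(\alpha_1\cdots\alpha_l)^b\,s_{(l-a)\times b}(\alpha_1^{-1},\ldots,\alpha_l^{-1}) \qquad (a\leq l). \label{dual}
\end{gather}

\subsection{Totally positive Toeplitz matrices}

Let $\Lambda_\R\subset\Lambda$ be the subfield of series with real coefficients, ordered by the sign of the leading coefficient. It is real closed. For positive $a,b$ we have $\val(a+b)=\min(\val a,\val b)$, and $a\leq b$ implies $\val a\geq\val b$.

To a polynomial $u(t)=1+u_1t+\ldots+u_{n-1}t^{n-1}$ associate the upper triangular $n\times n$ matrix $\mathsf U=(u_{j-i})$. Let $\Delta(I,K)$ be its minor with rows $I$ and columns $K$. For $a,b\geq 0$ with $a+b\leq n$ put
$$ D_{a,b}=\Delta(\{1,\ldots,a\},\{b+1,\ldots,b+a\}), $$
so that $D_{0,b}=D_{a,0}=1$. The matrix is {\em totally positive} if $\Delta(I,K)>0$ whenever $I\leq K$ termwise. All other minors vanish identically.

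Rietsch \cite{Rie} proved that over $\R$ the corner minors $D_{n-r,r}$, $0<r<n$, of a totally positive Toeplitz matrix can be prescribed to be any positive numbers. For fixed $n$ this is a first order statement about ordered fields, so by Tarski's theorem it also holds over $\Lambda_\R$. We fix a totally positive $\mathsf U$ with
\begin{equation}\label{corner}
D_{n-r,r}=T^{v_r} \qquad (0\leq r\leq n).
\end{equation}

\begin{lemma}\label{tp}
\begin{enumerate}
\item[(a)] $\val u_j>0$ for $1\leq j<n$.
\item[(b)] Let $b+r\leq n$, and let $K\subset\{r+1,\ldots,n\}$ be a set of size $b$ other than $\{r+1,\ldots,r+b\}$. Then $\val\Delta(\{1,\ldots,b\},K)>\val D_{b,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b\geq1$ and $a+b<n$, the Desnanot--Jacobi identity reads
$$ D_{a,b}^2=D_{a-1,b}D_{a+1,b}+D_{a,b-1}D_{a,b+1}. $$
All terms are positive. So $\val D_{a,b}$ is the average of the valuations at two opposite neighbours of $(a,b)$.

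Among the pairs with $a,b\geq1$, choose one with least $\val D_{a,b}$ and, subject to that, with largest $a+b$. Suppose that $\val D_{a,b}\leq0$. Then $a+b<n$ by \eqref{corner}. The neighbours $(a-1,b)$ and $(a,b-1)$ have valuation at least $\val D_{a,b}$, and the other two have strictly larger valuation. This contradicts the averaging property. Since $u_j=D_{1,j}$, part (a) follows.

For (b) put $I_s=\{s+1,\ldots,s+b\}$. Let $K_1,K_2\subset\{r+1,\ldots,n\}$ have size $b$, with $K_2$ obtained from $K_1$ by increasing one element by $1$. For $0\leq s<r$, Jacobi's identity gives
\begin{multline*}
\Delta(I_s,K_1)\Delta(I_{s+1},K_2)-\Delta(I_s,K_2)\Delta(I_{s+1},K_1)\\
=\Delta(I_s\cup I_{s+1},K_1\cup K_2)\,\Delta(I_s\cap I_{s+1},K_1\cap K_2)\geq0 .
\end{multline*}
Hence the positive ratio $\Delta(I_s,K_2)/\Delta(I_s,K_1)$ is nondecreasing in $s\in\{0,\ldots,r\}$. We can pass from $I_r$ to $K$ by such steps. Multiplying the resulting inequalities gives
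$$ 0<\frac{\Delta(I_0,K)}{\Delta(I_0,I_r)}\leq\frac{\Delta(I_r,K)}{\Delta(I_r,I_r)}=\Delta(I_r,K). $$
By (a), the matrix $\mathsf U$ is the identity modulo terms of positive valuation. Since $K\neq I_r$, the right side has positive valuation.
\end{proof}

Define $\gamma_1,\ldots,\gamma_n\in\Lambda$ by the conditions
$$ \prod_{i=1}^n(1-\gamma_it)\equiv u(t)^{-1} \pmod{t^n},\qquad \gamma_1\cdots\gamma_n=1 . $$
By Lemma~\ref{tp}(a), they are the roots of a monic polynomial over $\Lambda_0$ with constant term $\pm1$. So they lie in $\Lambda_0^\times$. Put $\alpha_i=\gamma_i^{-1}$, and for $0\leq r\leq l\leq n$ define
$$ S_{l,r}=s_{r\times(n-l+r)}(\alpha_1,\ldots,\alpha_l),\qquad S'_{l,r}=s_{(n-l+r)\times r}(\alpha_1,\ldots,\alpha_n). $$
Note that $S_{l,0}=S'_{l,0}=1$ and $S_{n,r}=S'_{n,r}$.

\begin{lemma}\label{vals}
We have $S'_{l,r}=D_{l-r,r}>0$ and $\val S_{l,r}=\val D_{l-r,r}$. In particular $S_{l,r}\neq 0$.
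\end{lemma}

\begin{proof}
Since $h_j(\gamma_1,\ldots,\gamma_n)=u_j$ for $j<n$, the first claim follows from \eqref{dual} and \eqref{JT}.

For the second, put $b=l-r$. By \eqref{dual}, $S_{l,r}$ has the same valuation as $s_{b\times(n-b)}(\gamma_1,\ldots,\gamma_l)$. Modulo $t^n$ we have
$$ \sum_j h_j(\gamma_1,\ldots,\gamma_l)\,t^j\equiv u(t)g(t),\qquad g(t)=\prod_{i>l}(1-\gamma_it). $$
Let $\mathsf G$ be the Toeplitz matrix of $g$; its entries lie in $\Lambda_0$. Let $I_s$ be as in the previous proof. By \eqref{JT} and the Cauchy--Binet formula,
$$ s_{b\times(n-b)}(\gamma_1,\ldots,\gamma_l)=\sum_{|K|=b}\Delta(I_0,K)\,\det\mathsf G_{K,I_{n-b}} . $$

The polynomial $g$ has degree $n-l$, so only sets $K\subset\{r+1,\ldots,n\}$ contribute. For $K=I_r$ the submatrix of $\mathsf G$ is triangular, with diagonal entries $\pm\gamma_{l+1}\cdots\gamma_n\in\Lambda_0^\times$. This term has valuation $\val D_{b,r}$. By Lemma~\ref{tp}(b), all other terms have larger valuation.
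\end{proof}

\subsection{The quotient-difference relations}

A sequence $c=(c_0,c_1,\ldots)$ in $\Lambda$ defines a linear functional $\ell$ on polynomials by $\ell(z^j)=c_j$. Let $H_r=\det(c_{i+j})_{i,j=0}^{r-1}$, with $H_0=1$.

If $H_1,\ldots,H_l$ are nonzero, then there are unique monic polynomials $Q_0,\ldots,Q_l$, with $\deg Q_r=r$, that are $\ell$-orthogonal to all polynomials of lower degree. For $1\leq r\leq l$ they satisfy
$$ \eta_r:=\ell(Q_{r-1}^2)=\frac{H_r}{H_{r-1}},\qquad zQ_{r-1}=Q_r+a_rQ_{r-1}+b_{r-1}Q_{r-2}, $$
where $Q_{-1}=0$ and $b_r=\eta_{r+1}/\eta_r$. The next lemma is the shifted quotient-difference rule of Rutishauser \cite{Rut}.

\begin{lemma}\label{qd}
Let $\tilde c_j=c_{j+1}-\sigma c_j$, and mark the data of $\tilde c$ with a tilde. Assume that $H_1,\ldots,H_l$ and $\tilde H_1,\ldots,\tilde H_{l-1}$ are nonzero and that $\tilde H_l=0$. Put $q_r=\tilde\eta_r/\eta_r$ and $d_r=\eta_{r+1}/\tilde\eta_r$ for $1\leq r<l$, and put $q_l=d_0=0$. Then
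$$ a_r=\sigma+q_r+d_{r-1}\quad(1\leq r\leq l),\qquad \tilde a_r=\sigma+q_r+d_r\quad(1\leq r<l). $$
\end{lemma}

\begin{proof}
We have $\tilde\ell(Q)=\ell((z-\sigma)Q)$. Hence $(z-\sigma)\tilde Q_{r-1}$ is $\ell$-orthogonal, and $Q_r$ is $\tilde\ell$-orthogonal, to the polynomials of degree at most $r-2$. Pairing them with $z^{r-1}$ gives
$$ (z-\sigma)\tilde Q_{r-1}=Q_r+q_rQ_{r-1}\quad(1\leq r\leq l),\qquad Q_r=\tilde Q_r+d_r\tilde Q_{r-1}\quad(0\leq r<l). $$
For $r=l$ we used $\tilde\ell(z^{l-1}\tilde Q_{l-1})=\tilde H_l/\tilde H_{l-1}=0$. Substitute each of these relations into the other, and compare with the three-term recurrences.
\end{proof}

We now define a point $w$ by
$$ w_{l,r}=S_{l,r}/S_{l,r-1},\qquad w'_{l,r}=S'_{l,r}/S'_{l,r-1}\qquad(1\leq r\leq l\leq n). $$

\begin{proposition}\label{solve}
The point $w$ satisfies
$$ \sum_{\nu\in\cN}w^\nu\nu=\alpha_n\tau_n+\sum_{l<n}(\alpha_l-\alpha_{l+1})\tau_l . $$
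\end{proposition}

\begin{proof}
The left side is the vector of logarithmic derivatives of $W$ at $w$. For $0\leq l\leq n$ consider the sequences
$$ c^{(l)}_j=h_{n-l+1+j}(\alpha_1,\ldots,\alpha_l),\qquad c'^{(l)}_j=e_{n-l+1+j}(\alpha_1,\ldots,\alpha_n). $$
They satisfy
$$ c^{(l-1)}_j=c^{(l)}_{j+1}-\alpha_lc^{(l)}_j,\qquad c'^{(l-1)}_j=c'^{(l)}_{j+1}. $$
Reversing the rows in \eqref{JT} shows that their Hankel determinants of order $r\leq l$ are $(-1)^{r(r-1)/2}$ times $S_{l,r}$ and $S'_{l,r}$ respectively. These are nonzero by Lemma~\ref{vals}.

The Hankel determinants of order $l+1$ vanish. For $c^{(l)}$ the determinant is, up to sign, a Schur polynomial with $l+1$ rows in $l$ variables. For $c'^{(l)}$ its last row is zero. So Lemma~\ref{qd} applies to each step $l\to l-1$, with $\sigma=\alpha_l$ and $\sigma=0$ respectively. Moreover $\eta^{(l)}_r=(-1)^{r-1}w_{l,r}$, and likewise with primes.

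In the notation of Lemma~\ref{qd}, the terms of \eqref{W} that join the unprimed levels $l-1$ and $l$ are
$$ w_{l-1,r}/w_{l,r}=q_r,\qquad w_{l,r+1}/w_{l-1,r}=-d_r\qquad(1\leq r<l). $$
Their sum has logarithmic derivative
$$ q_r+d_r=a^{(l-1)}_r-\alpha_l \;\text{ in the variable } w_{l-1,r},\qquad -q_r-d_{r-1}=\alpha_l-a^{(l)}_r \;\text{ in the variable } w_{l,r}. $$
For $l=1$ there are no such terms, and both sides of the second formula are zero. For $l<n$, the logarithmic derivative of $W$ in $w_{l,r}$ is therefore
$$ \bigl(a^{(l)}_r-\alpha_{l+1}\bigr)+\bigl(\alpha_l-a^{(l)}_r\bigr)=\alpha_l-\alpha_{l+1}. $$
The same calculation with $\sigma=0$ shows that the logarithmic derivative in $w'_{l,r}$ vanishes for $l<n$.

On the common level $n$ we drop the superscripts. Here $w_{n,1}=c_0=c_0'$, and the logarithmic derivative in $w_{n,r}$ is $\alpha_n-a_r-a_r'+c_0\delta_{r1}$. It remains to show that
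\begin{equation}\label{match}
a_r+a'_r=c_0\delta_{r1}.
\end{equation}
The series $R(z)=\sum_j c_jz^{-j-1}$ and $R'(z)=\sum_j c'_jz^{-j-1}$ satisfy
$$ 1+R(z)=\prod_i(1-\alpha_i/z)^{-1},\qquad 1+R'(-z)=\prod_i(1-\alpha_i/z). $$
Hence $1/R(z)=-1-1/R'(-z)$. Both series are rational functions of degree at most $n$, so they are equal to their Jacobi continued fractions of length $n$. Multiplying by $c_0$ we obtain
$$ z-a_1-\cfrac{b_1}{z-a_2-\cfrac{b_2}{z-a_3-\cdots}}\;=\;z-c_0+a'_1-\cfrac{b'_1}{z+a'_2-\cfrac{b'_2}{z+a'_3-\cdots}}\;. $$
Such expansions are unique, which proves \eqref{match}.
\end{proof}

\subsection{The valuations}

\begin{proof}[Proof of Theorem~\ref{points}]
Put
$$ y_{l,r}=T^{n-l+2r-1}w_{l,r},\qquad y'_{l,r}=T^{n-l+2r-1}w'_{l,r}. $$
Since $\langle\nu,x^\circ\rangle=1$, we have $y^\nu=Tw^\nu$ for all $\nu\in\cN$. So \eqref{criteq} follows from Proposition~\ref{solve}. By Lemma~\ref{vals}, the point $x=\val y$ is given by
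\begin{equation}\label{xval}
x_{l,r}=x'_{l,r}=n-l+2r-1+\val D_{l-r,r}-\val D_{l-r+1,r-1}.
\end{equation}
Summing over $r$ gives $\langle\tau_l,x\rangle=ln$. By \eqref{corner} we have $x_{n,r}=2r-1+v_r-v_{r-1}=\lambda_r$, and in particular $x_{n,1}>0$. It remains to show that the interlacing inequalities are strict. By \eqref{xval} it suffices to treat the primed ones.

Consider the directed graph with vertices $(l,r)$ and edges
$$ (l+1,r)\to(l,r),\qquad (l,r)\to(l+1,r+1)\qquad(1\leq r\leq l<n). $$
The function $n-l+2r-1$ increases by $1$ along each edge, so there are no directed cycles. Give each edge the weight $y'_{\rm head}/y'_{\rm tail}$, which is positive by Lemma~\ref{vals}. By \eqref{criteq}, at each vertex with $l<n$ the incoming weights and the outgoing weights have the same sum.

Let $\kappa$ be the least valuation of a weight. Positive terms cannot cancel. Hence a vertex with $l<n$ has an incoming edge of valuation $\kappa$ if and only if it has an outgoing one. An edge of valuation $\kappa$ therefore extends to a directed path of such edges from $(n,r)$ to $(n,r')$, for some $r<r'$. This path has $2(r'-r)$ edges, so
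$$ 2(r'-r)\,\kappa=\lambda_{r'}-\lambda_r>0 . $$
Thus every weight has positive valuation, and $x\in P$.
\end{proof}

\end{document}
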